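\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\R{\mathbb R}
\def\F{\mathbb F}
\def\re{\operatorname{Re}}

\title{Koba--Nielsen amplitudes and geometric\\
$s\leftrightarrow t$ duality in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Korepanov carried the euclidean model of $s\leftrightarrow t$ duality to higher dimensions and asked for a similar extension of a second model, related to the Veneziano amplitude. We construct it for every $n\ge3$: the weight of an $n$-simplex is the $(n+1)$-point Koba--Nielsen amplitude. For large exponents we prove that the state sum of any shellable ball converges absolutely, and we calculate it. All triangulations of a cyclic polytope give the same value, a Grassmannian string integral. For $n=3$ the elementary duality is Barnes' second lemma. For $n=4$ we obtain a twelve-parameter identity for ${}_3F_2(1)$ functions that realizes the Pachner move $3\to3$, its analogs over all local fields, and an identity for the move $2\to4$.
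\end{abstract}

\section*{Introduction}

In geometric language, $s\leftrightarrow t$ duality says that the composition of two triangle amplitudes does not depend on which diagonal cuts a quadrangle. Korepanov and Saito~\cite{KS} found two models with this property. The variables of the first are edge lengths. Those of the second are edge slopes, and it contains the Veneziano amplitude.

In~\cite{K99} Korepanov generalized the first model, taking the inverse volume as the amplitude of a simplex. He derived a rule for replacing one edge by another, and an equality of state sums for two decompositions of a cube. Among the problems he left open were larger complexes, other moves, the calculation of state sums, and a multidimensional version of the second model.

The euclidean model has since led to relations for Pachner moves in dimensions 3 and~4~\cite{K01,K02,BF}. On the Veneziano side, progress has been three-dimensional. Kashaev, Luo and Vartanov~\cite{KLV} observed that Euler's beta function satisfies the relation of the move $2\to3$ (see also~\cite{Ka14}), and Garoufalidis and Kashaev~\cite{GK} built models of this kind over local fields. The relations for moves in higher dimensions, or polygon equations~\cite{DMH}, have various algebraic solutions~\cite{Ka15,DK,MM}. The one nearest to our subject is a set-theoretic solution for the move $3\to3$ made of cross-ratios~\cite{Ka15}. We know of no earlier solution above dimension~3 whose weight is a string amplitude.

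Here we show that the classical Koba--Nielsen amplitudes~\cite{KN} give such a solution in every dimension. We put the vertices of an $n$-dimensional complex into the projective space of dimension $n-2$. The Mandelstam variables and the state variables both live on faces of codimension~2. The main result, Theorem~\ref{th dual}, is that for every $n\ge3$ and any number of vertices, all triangulations of the cyclic polytope (the $n$-dimensional analog of a convex polygon) have the same state sum. The weights are ordinary functions with continuous parameters, and the integrals converge absolutely. When there are inner faces of codimension~3, some state variables are redundant, and we fix them by an explicit rule.

Several ingredients are borrowed. Imposing flatness by a Fourier integral is the method of~\cite{BF,GK}. The correspondence between $n+1$ points of $\mathbb P^{n-2}$ and $n+1$ points of a line is the classical Gale duality. The common value of our state sums is a Grassmannian string integral of Arkani-Hamed, He and Lam~\cite{AHL}, see also~\cite{CEGM}. Splittings of the related amplitudes into products are studied in~\cite{US}.

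Section~\ref{sec 3} re-derives the known three-dimensional identity in a form that can be generalized. The main section~\ref{sec n} treats arbitrary dimension. Section~\ref{sec 4} makes the four-dimensional case explicit and recovers from it the second model of~\cite{KS}. Section~\ref{sec disc} lists what remains open.

\section{Amplitudes related to the projective line}
\label{sec 3}

For parameters with positive real parts, Barnes' second lemma can be written as
\begin{multline}
\int_\R B(a+iu,d-iu)\,B(b+iu,e-iu)\,B(c+iu,a+b+d+e)\,\frac{du}{2\pi}\\
=B(b+d,c+e)\,B(a+e,c+d).
\label{barnes}
\end{multline}
The three factors on the left are Mellin transforms of
$$
r_1^a(1+r_1)^{-a-d},\qquad r_2^b(1+r_2)^{-b-e},\qquad r_3^c(1-r_3)^{a+b+d+e-1},
$$
where $r_1,r_2>0$ and $0<r_3<1$. Integration in $u$ imposes $r_1r_2r_3=1$. We solve this condition by
$$
r_1=\frac{y}{x(1-y)},\qquad r_2=\frac{x}{y(1-x)},\qquad r_3=(1-x)(1-y),
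$$
with $0<x,y<1$. Then
$$
\frac{dr_1\,dr_2}{r_1r_2\,(1-r_3)}=\frac{dx\,dy}{x(1-x)\,y(1-y)},
$$
and the rest of the integrand becomes $x^{b+d}(1-x)^{c+e}y^{a+e}(1-y)^{c+d}$. This gives~(\ref{barnes}).

Geometrically, a tetrahedron carries four points of a projective line, and its weight is an integral over their cross-ratio. Three tetrahedra surround an edge, and $\log r_j$ are their ``dihedral angles'' at it. The variable $u$ forces the sum of the angles to vanish. The three quadruples then come from one configuration of five points, which can also be described by two tetrahedra with cross-ratios $x$ and~$y$. We now repeat this in any dimension.

\section{The case of arbitrary dimension}
\label{sec n}

\subsection{The amplitude of one simplex}
\label{sub one}

Let $n\ge3$ and $k=n-1$. An $n$-simplex $\sigma$ has $k+2$ vertices, a facet $\tau$ has $k+1$, and a face $h$ of codimension~2, called a {\em hinge}, has~$k$. All vertices are linearly ordered.

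To a vertex $a$ we attach a vector $v_a\in\R^k$, representing a point of $\mathbb P^{k-1}$. To a hinge we attach the determinant $p_h$ of its vectors, taken in increasing order. For a collection $S=(S_h)$ of complex exponents put
$$
p^S=\prod_h|p_h|^{S_h},\qquad \Pi_\tau=\prod_{h\subset\tau}|p_h| .
$$
The {\em degree\/} of $S$ at a vertex $a$ is $\sum_{h\ni a}S_h$. We call $S$ {\em admissible\/} if its degree is $-k$ at every vertex, and {\em neutral\/} if it is $0$ at every vertex.

Let $Dv=|\sum_j(-1)^jv^j\,dv^1\wedge\dots\widehat{dv^j}\dots\wedge dv^k|$. For admissible $S$, the product $p^S\prod_aDv_a$ is a $PGL_k$-invariant measure on configurations of points. The group acts simply transitively on {\em frames}, that is, on $(k+1)$-tuples $\tau$ in general position. Its Haar measure is therefore $\Pi_\tau^{-1}\prod_{a\in\tau}Dv_a$. Dividing by it, we get a measure on configurations modulo $PGL_k$:
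\begin{equation}
\omega(S)=p^S\,\Pi_\tau\prod_{a\notin\tau}Dv_a\qquad(\text{the frame $\tau$ is held fixed}).
\label{omega}
\end{equation}
It does not depend on the choice of $\tau$, because $PGL_k$ is unimodular.

Take one simplex $\sigma=h\cup\{x,y\}$ and expand $v_x$ and $v_y$ in the basis $(v_a)_{a\in h}$. Let $r_a$ be the $a$th coordinate of $v_y$ divided by that of $v_x$. These ratios, taken up to a common factor, determine the configuration. Define the {\em dihedral angle\/} $\theta_h(x,y)\in\R^h/\R(1,\dots,1)$ by
\begin{equation}
\theta_h(x,y)_a=\log|r_a|=\log|p_{\sigma\setminus\{a,x\}}|-\log|p_{\sigma\setminus\{a,y\}}| .
\label{theta}
\end{equation}
Within one configuration of points the angles add up:
\begin{equation}
\theta_h(x,y)+\theta_h(y,z)=\theta_h(x,z).
\label{add}
\end{equation}

Let $d\theta_h$ be the product of differentials of $k-1$ components, the remaining one being fixed. For exponents $s$ admissible on $\sigma$,
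\begin{equation}
\omega(s)=p^s\;\frac{\Pi_{h\cup x}\,\Pi_{h\cup y}}{|p_h|^k}\;d\theta_h .
\label{key}
\end{equation}
Indeed, both sides are invariant under $GL_k$ and under rescaling of the vectors. So we may take the standard basis for the $v_a$ and put $v_x=(1,\dots,1)$. Then (\ref{key}) says that $Dv_y=\prod|r_a|\,d\theta_h$, which is clear. Formula~(\ref{key}) takes the place of the relation between a length and an angle in~\cite{K99}.

Let $M_\sigma$ be the set of configurations represented by vectors with all $p_h>0$. The amplitude of the simplex is
$$
A(s)=\int_{M_\sigma}\omega(s).
$$
Write $s_{ab}$ for the exponent of the hinge $\sigma\setminus\{a,b\}$. Admissibility becomes $\sum_{b\ne a}s_{ab}=-2$ for each~$a$. Let $x<y$ be the last two vertices, and number the others $1,\dots,k$. Take the standard basis for these, $(v_x)_a=(-1)^{k-a}$, and $(v_y)_a=(-1)^{k-a}r_a$. The determinants are then $1$, $r_a$ and $r_a-r_b$ with $a<b$, so that
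\begin{equation}
A(s)=\int_{r_1>\dots>r_k>0}\ \prod_{a<b}(r_a-r_b)^{s_{ab}}\prod_a r_a^{s_{ax}+1}\;d\theta_h .
\label{KN}
\end{equation}
This is the Koba--Nielsen amplitude of the $n+1$ points $z_a=r_a$, $z_x=0$, $z_y=\infty$, which lie on a projective line in the cyclic order of the vertices.

We need some standard facts about it~\cite{KN,Brown}. A {\em channel\/} is a set $I=\{a,\dots,b\}$ of cyclically consecutive vertices of $\sigma$ with $2\le|I|\le n-1$, identified with its complement. With $a-1$ and $b+1$ denoting the neighbors of $I$ in~$\sigma$, put
$$
w_I=\frac{(z_a-z_b)(z_{a-1}-z_{b+1})}{(z_{a-1}-z_b)(z_a-z_{b+1})},\qquad
s(I)=\sum_{\{c,d\}\subset I}s_{cd},
$$
and $X_I(s)=s(I)+|I|-1$. Then $0<w_I<1$ on $M_\sigma$, and $p^t=\prod_Iw_I^{t(I)}$ for every neutral~$t$. The integral~(\ref{KN}) converges absolutely if all $\re X_I>0$. Every cross-ratio is, up to sign, a Laurent monomial in the $w_I$. It follows that $\prod_I w_I\to0$ along any sequence that leaves all compact subsets of~$M_\sigma$.

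\subsection{Gluing the simplices together}
\label{sub glue}

Let $K$ be an oriented triangulated $n$-ball with a {\em shelling\/} $\sigma_1,\dots,\sigma_m$. This means that, for $j>1$, the simplex $\sigma_j$ meets $K_{j-1}=\sigma_1\cup\dots\cup\sigma_{j-1}$ in a nonempty union of its facets. There are two kinds of steps.
\begin{enumerate}
\item There is one common facet $\tau_j$. Then $\sigma_j$ brings a new vertex.
\item There are at least two. We mark two of them, $\tau_j=h_j\cup x$ and $\tau'_j=h_j\cup y$, and call $h_j$ a {\em marked hinge}.
\end{enumerate}
In the second case the link of $h_j$ in $K_{j-1}$ is connected, since links in a shellable complex are shellable. It contains $x$ and $y$ but not the edge~$xy$. The link in $K$ is a path or a circle, so this edge completes a circle. Thus $h_j$ is an inner hinge, and $\sigma_j$ is the last simplex containing it.

Give every simplex its own point of $M_\sigma$ and its own admissible exponents~$s^\sigma$. Write $\theta^\sigma_h=\theta_h(x,y)$, where the sequence $(h,x,y)$, with $h$ in increasing order, gives the orientation of~$\sigma$. The {\em curvature\/} at an inner hinge is
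$$
\Theta_h=\sum_{\sigma\supset h}\theta_h^\sigma .
$$
Let $D_K$ be the set of configurations of all vertices, modulo $PGL_k$, represented by vectors with $p_h>0$ for all hinges of~$K$. We follow the shelling, imposing $\Theta_h=0$ at the marked hinges. Suppose that the first $j-1$ simplices have given the space $D_{K_{j-1}}$ with a measure $\omega(S')$.

At a step of the first kind, we hold the frame $\tau_j$ fixed in both factors. Any two frames of vectors with positive determinants differ by an element of $GL_k^+$ and positive rescalings. Hence $D_{K_j}=D_{K_{j-1}}\times M_{\sigma_j}$. By~(\ref{omega}), the product measure is again of the form~(\ref{omega}), with $p^{S'}$ replaced by $p^{S'}p^{s^{\sigma_j}}\Pi_{\tau_j}$.

At a step of the second kind, all vertices of $\sigma_j$ already have positions. By~(\ref{add}), the condition $\Theta_{h_j}=0$ says that the angle of $\sigma_j$ at $h_j$ equals the angle computed from these positions. The signs of the coordinates of $v_x$ and $v_y$ also agree, because they are dictated by the positivity of determinants in $\tau_j$ and~$\tau'_j$. So the condition has exactly one solution in $M_{\sigma_j}$ if the old configuration lies in $D_{K_j}$, and none otherwise. By~(\ref{key}), integration of $\delta(\Theta_{h_j})\,\omega(s^{\sigma_j})$ over $M_{\sigma_j}$ multiplies $p^{S'}$ by $p^{s^{\sigma_j}}\Pi_{\tau_j}\Pi_{\tau'_j}|p_{h_j}|^{-k}$.

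Let $e_h$ be the unit exponent at $h$, and $e_\tau=\sum_{h\subset\tau}e_h$. We have found that
\begin{equation}
\prod_{\text{marked }h}\delta(\Theta_h)\ \prod_\sigma\omega(s^\sigma)=\omega(S)\quad\text{on }D_K,
\label{glue}
\end{equation}
where
\begin{equation}
S=\sum_\sigma s^\sigma+\sum_{\text{1st kind}}e_{\tau_j}+\sum_{\text{2nd kind}}\bigl(e_{\tau_j}+e_{\tau'_j}-k\,e_{h_j}\bigr).
\label{total}
\end{equation}

These steps can be run backwards. Let $S$ be admissible and supported on the hinges of $K_j$. Put $s^{\sigma_j}_h=S_h$ for the hinges of $\sigma_j$ not lying in $\tau_j$ (nor in $\tau'_j$, for the second kind). The $k+1$ exponents in a facet can produce arbitrary degrees at its $k+1$ vertices. We can therefore choose the remaining exponents so that $s^{\sigma_j}$ is admissible; at a new vertex the degree is $-k$ automatically. Subtracting the $j$th terms of~(\ref{total}) from $S$ leaves admissible exponents supported on $K_{j-1}$. Induction gives the following.

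\begin{lemma}
\label{lem split}
Every admissible $S$ supported on the hinges of $K$ has the form~{\rm(\ref{total})}. The $s^\sigma$ can be chosen as affine functions of $S$ with real coefficients.
\end{lemma}

\subsection{The state sum and its convergence}
\label{sub sum}

The {\em state variable\/} of a hinge is a vector $u_h\in\R^h$ whose components sum to zero. Let $du_h$ be the product of the differentials of $k-1$ components, divided by $(2\pi)^{k-1}$. Define neutral exponents $\ell^\sigma(u)$ by
$$
p^{\ell^\sigma(u)}=\exp\sum_{h\subset\sigma}u_h\cdot\theta^\sigma_h .
$$
Explicitly, by~(\ref{theta}), the hinge $h$ adds $(u_h)_a$ to $\ell_{ax}$ and subtracts it from $\ell_{ay}$. The state sum is
\begin{equation}
Z_K(s)=\int\ \prod_\sigma A\bigl(s^\sigma+i\ell^\sigma(u)\bigr)\prod_{\text{marked }h}du_h ,
\label{Z}
\end{equation}
where, for now, $u_h=0$ at the other hinges. Formally, the integration produces the delta functions in~(\ref{glue}). We now justify this.

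As coordinates on $\prod_\sigma M_\sigma$ take one angle in each simplex, namely the angle at $h_j$ for a step of the second kind. Then replace each of the latter angles by $\Theta_{h_j}$, which differs from it by a function of the earlier simplices. This change is triangular with unit diagonal. It identifies $\prod M_\sigma$ with an open set $U$ in a space with coordinates $(\xi,\Theta)$, $\Theta\in\R^d$. Write
$$
\prod_\sigma\omega(s^\sigma)=f(\xi,\Theta)\,d\xi\,d\Theta ,
$$
and extend $f$ by zero outside~$U$. The precise meaning of~(\ref{glue}) is $f(\xi,0)\,d\xi=\omega(S)$. By~(\ref{key}), $f$ is a product of powers $w_I^{X_I+m_I}$ over all channels of all simplices, with integers $m_I$ independent of~$s$.

Let $R$ be the ring of Laurent polynomials in all these $w_I$. The derivative of $\log w_I$ in a component of an angle is a linear combination of $1$ and the ratios $r_a/(r_a-r_b)$, so it lies in~$R$. Hence the Jacobi matrix of our change of coordinates has entries in $R$. So has its inverse, the matrix being unitriangular. It follows that each derivative of $f$ in $\Theta$ of order at most $d+1$ is, on $U$, a linear combination of products $\prod w_I^{X_I+m'_I}$. The integers $m'_I$ run through a finite set independent of~$s$.

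Suppose that all $\re X_I$ exceed a sufficiently large constant. Then all these products are integrable over $U$ and are bounded in absolute value by $\prod w_I$. In particular, they tend to zero at the boundary of~$U$. The extended $f$ is therefore of class $C^{d+1}$ in $\Theta$, with integrable derivatives. Its Fourier transform $\hat f(\xi,u)=\int fe^{iu\cdot\Theta}d\Theta$ satisfies
$$
\int|\hat f(\xi,u)|\,d\xi\le\text{const}\cdot(1+|u|)^{-d-1}.
$$
The integrand of~(\ref{Z}) is $\int\hat f\,d\xi$. By Fubini's theorem and Fourier inversion at fixed $\xi$, we get $Z_K=\int f(\xi,0)\,d\xi$. This proves

\begin{theorem}
\label{th sum}
For every $n$-ball $K$ with a marked shelling, $n\ge3$, there is a constant $X_0$ with the following property. If $\re X_I(s^\sigma)>X_0$ for all simplices and channels, then
$$
Z_K(s)=\int_{D_K}\omega(S),
$$
with $S$ given by~{\rm(\ref{total})}, and both sides converge absolutely.
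\end{theorem}

We call such exponents $s^\sigma$ {\em large}.

\subsection{Changing the triangulation}
\label{sub flip}

To compare two triangulations we must check that their domains $D_K$ coincide, and that one $S$ comes from large exponents for both. We begin with the domains.

A Pachner move involves $n+2$ vertices, divided into two sets $P$ and~$Q$. It replaces the simplices omitting one vertex of $P$ by those omitting one vertex of~$Q$. Let $[abc]$ be the determinant of the hinge that {\em omits\/} $a,b,c$. On the first side of the move, $[abc]>0$ whenever one of $a,b,c$ lies in~$P$. Let $a,c,d\in Q$, and suppose that $a$ and $d$ are separated in the cyclic order by $b,e\in P$. The Pl\"ucker relation
\begin{equation}
[cad]\,[cbe]=[cab]\,[cde]+[cae]\,[cbd]
\label{pl}
\end{equation}
then shows that $[cad]>0$ as well.

The {\em cyclic polytope\/} $C(N,n)$ is the convex hull of the points $(a,a^2,\dots,a^n)$, $a=1,\dots,N$. We consider its triangulations without new vertices. Rambau~\cite{R} proved that all of them are shellable and that any two are connected by flips. A flip is a Pachner move in which the elements of $P$ and $Q$ alternate. So~(\ref{pl}) applies in both directions, and a flip does not change the set of vector configurations positive on all hinges. Any $n+1$ vertices form a simplex of some triangulation (start from this simplex and add the other vertices one at a time). Hence, for every triangulation,
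\begin{equation}
D_K=D^+=\{\text{configurations with all $k\times k$ minors positive}\}.
\label{Dplus}
\end{equation}
This is the positive Grassmannian $Gr_+(n-1,N)$ modulo rescalings.

\subsection{A common domain of convergence}
\label{sub pos}

We shall find real vectors $u_h$, for all $k$-subsets of $\{1,\dots,N\}$, such that
\begin{equation}
\ell^\sigma(u)(I)>0\quad\text{for every simplex $\sigma$ and every channel $I$.}
\label{pos}
\end{equation}

The simplices in $C(N,n)$ are oriented by the increasing order of vertices. Denote the vertices of $\sigma$ by their positions $0,\dots,n$. Put $\varepsilon_{xy}=-\varepsilon_{yx}=(-1)^{x+y+1}$ for $x<y$; this is the sign of the sequence $(h,x,y)$. Then
\begin{equation}
\ell^\sigma(u)(I)=\sum_{x\in I,\ y\notin I}\varepsilon_{xy}\sum_{a\in I\setminus x}\bigl(u_{\sigma\setminus\{x,y\}}\bigr)_a .
\label{ellI}
\end{equation}
For two vertices let $\varphi(a,b)=\Lambda^g$, where $g$ is the number of steps forward from $a$ to $b$ in the cycle $1,\dots,N$, and $\Lambda$ is large. Let every pair $(a,b)$ of consecutive elements of $h$ add $\varphi(a,b)$ to $(u_h)_a$ and subtract it from $(u_h)_b$. For even $n$ we count the pair (last, first) as consecutive, and for odd $n$ we do not.

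A pair $(a,b)$ contributes to~(\ref{ellI}) only if exactly one of its ends lies in~$I$. The way from $a$ to $b$ then crosses exactly one of the two {\em cuts\/} between $I$ and its complement, and we assign the term to that cut. Each term is unchanged when $I$ is exchanged with its complement and $x$ with~$y$. So, for a cut $(q,q+1)$, we may assume $q\in I$. Only $x$ and $y$ can lie strictly between $a$ and $b$ in~$\sigma$, whence $a\in\{q-1,q\}$ and $b\in\{q+1,q+2\}$.

The longest of these pairs, $(q-1,q+2)$, occurs only with $(x,y)=(q,q+1)$. Its coefficient is $\varepsilon_{q,q+1}=1$; for even $n$ this includes $\varepsilon_{n0}=1$. So, for large $\Lambda$, a cut gives a positive contribution whenever this pair is allowed. This settles even $n$, and also the cuts with $1\le q\le n-2$ for odd~$n$.

Let $n$ be odd. The cut $(n,0)$ contributes nothing. For the cut $(0,1)$, the complement of $I$ is $\{1,\dots,m\}$ with $2\le m\le n-1$. The contribution is
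$$
\mu\,\bigl(\varphi(0,2)-\nu\,\varphi(0,1)\bigr),\qquad
\mu=\sum_{x=m+1}^n(-1)^{x+1},\quad \nu=\sum_{y=2}^m(-1)^y .
$$
Here $\mu,\nu\in\{0,1\}$. The contribution is thus nonnegative, and it is positive for $m=n-1$. The cut $(n-1,n)$ is the mirror image of this one. The two cuts of a channel are not adjacent, so the only channel with both cuts among these three is the one with $m=n-1$. This proves~(\ref{pos}).

Now consider $T(u)=\sum_{\sigma\in K}\ell^\sigma(u)$. By~(\ref{theta}), the terms containing a given $u_h$ telescope around~$h$. For an inner hinge nothing remains. For a boundary hinge there remain only exponents in the two boundary facets containing it. So $T(u)$ is supported on boundary hinges and is the same for all triangulations.

Take any admissible $S_0$ supported on boundary hinges. It exists because boundary facets cover all vertices. Decompose it by Lemma~\ref{lem split} for each of the finitely many triangulations and marked shellings, and add $\lambda\ell^\sigma(u)$ to each~$s^\sigma$. The total becomes $S_0+\lambda T(u)$ in every case. By~(\ref{pos}), all exponents are large once $\lambda$ is large. By Lemma~\ref{lem split}, this persists under small changes of $S_0$ and under all imaginary ones. Together with Theorem~\ref{th sum} and~(\ref{Dplus}), this gives our main result.

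\begin{theorem}
\label{th dual}
Let $n\ge3$ and $N\ge n+2$. In the space of admissible exponents supported on the boundary hinges of $C(N,n)$ there is a nonempty open set $\Omega$, invariant under imaginary shifts, with the following property. For every $S\in\Omega$, every triangulation $K$ and every marked shelling of $K$, one can write $S$ in the form~{\rm(\ref{total})} with large~$s^\sigma$. For each such choice the state sum converges absolutely, and
\begin{equation}
Z_K(s)=\int_{D^+}\omega(S).
\label{main}
\end{equation}
In particular, it does not depend on the triangulation.
\end{theorem}

For $N=n+2$ this is the elementary duality. It equates an integral of a product of $\lfloor n/2\rfloor+1$ Koba--Nielsen amplitudes with an integral of a product of $\lceil n/2\rceil+1$ of them.

\subsection{Larger complexes and curvature}

Now give the unmarked hinges arbitrary real $u_h$. The exponents remain large, and $S$ changes by $iT(u)$. This has two consequences.

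First, the state sum does not depend on the variables of unmarked inner hinges. Integrating over them would only produce an infinite constant, so marking is a choice of gauge. In the elementary duality such hinges occur only for $n\ge5$.

Second, the duality holds identically in the boundary variables. It can therefore be used inside any larger triangulated manifold. We may multiply both sides by the weights of the other simplices, and by factors $e^{-iu_h\cdot\kappa_h}$ at the hinges not interior to the polytope. These factors prescribe the curvatures $\Theta_h=\kappa_h$. The two sides stay equal as functions of all remaining state variables.

\section{Examples in four dimensions}
\label{sec 4}

\subsection{The move $3\to3$}
\label{sub 33}

Number six vertices modulo 6, and let $s^j$ be the exponents of the simplex omitting~$j$. Let $X_1,\dots,X_5$ belong to its channels $\{j+1,j+2\}$, \dots, $\{j+4,j+5\}$, $\{j+5,j+1\}$. The amplitude~(\ref{KN}) is the five-point function
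\begin{align*}
B_5(X_1,\dots,X_5)
&=\int_0^1\!\!\int_0^1\frac{x^{X_1-1}(1-x)^{X_2-1}(1-y)^{X_3-1}y^{X_4-1}}{(1-xy)^{X_2+X_3-X_5}}\,dx\,dy\\
&=B(X_1,X_2)\,B(X_3,X_4)\;
{}_3F_2\!\left(\begin{matrix}X_1,\ X_4,\ X_2+X_3-X_5\\ X_1+X_2,\ X_3+X_4\end{matrix};1\right).
\end{align*}

Take $P=\{1,3,5\}$ and $Q=\{2,4,6\}$. Each side has three inner facets and one inner hinge. The integer terms in~(\ref{total}) cancel at the inner hinge and add 1 at the other hinges of inner facets. So the two sides have the same $S$ exactly when
\begin{equation}
s^1_{35}+s^3_{15}+s^5_{13}=0=s^2_{46}+s^4_{26}+s^6_{24},\qquad
s^j_{lm}=s^l_{jm}+s^m_{jl}+1,
\label{match}
\end{equation}
where $l$ and $m$ have the parity opposite to that of~$j$. Substitution shows that these equations are satisfied, for twelve free parameters $\alpha_j,\beta_j$, by
\begin{equation}
\begin{aligned}
s^j_{j+1,j+2}&=\alpha_j-1,& s^j_{j+1,j+3}&=\beta_j-\alpha_j-\alpha_{j+1},\\
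s^j_{j+2,j+3}&=\alpha_{j+1}-1,& s^j_{j+2,j+4}&=\alpha_{j-1}-\alpha_{j+1}+\beta_{j+1}-\beta_{j-1},\\
s^j_{j+3,j+4}&=\beta_{j-1}-1,& s^j_{j+3,j+5}&=\alpha_j-\beta_{j-1}-\beta_j,\\
s^j_{j+4,j+5}&=\beta_j-1,& s^j_{j+4,j+1}&=\alpha_{j+1}-\alpha_{j-1}-\beta_j-\beta_{j+1},\\
s^j_{j+5,j+1}&=\alpha_{j-1}+\beta_{j+1}-1,& s^j_{j+5,j+2}&=\beta_{j-1}-\beta_{j+1}-\alpha_{j-1}-\alpha_j.
\end{aligned}
\label{table}
\end{equation}
In simplex $j$ the inner hinge is $\{j-1,j+1,j+3\}$, and we may take $x=j+2$, $y=j+4$. Its weight is therefore
\begin{multline*}
W_j=B_5\bigl(\alpha_j+iu_{j+1},\ \alpha_{j+1}+iu_{j+3},\ \beta_{j-1}-iu_{j+3},\\
\beta_j-iu_{j-1},\ \alpha_{j-1}+\beta_{j+1}\bigr),
\end{multline*}
where $u_2+u_4+u_6=0=u_1+u_3+u_5$. For large $\re\alpha_j$ and $\re\beta_j$ the two state sums are equal by Theorem~\ref{th sum} and~(\ref{Dplus}).

Here we can remove the largeness assumption. In the integral for $W_j$ put $z_{j+2}=0$, $z_{j+4}=\infty$ and $z_{j+3}=-\rho<0$, so that $z_{j\pm1}>0$. The part depending on $\rho$ is
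$$
\rho^{\,\alpha_{j+1}+iu_{j+3}}\,(\rho+z_{j+1})^{s'}(\rho+z_{j-1})^{s''}\,\frac{d\rho}{\rho},
\qquad s'+s''=-\alpha_{j+1}-\beta_{j-1},
$$
with $s'$ and $s''$ independent of~$u$. If all parameters have positive real parts, we can turn the ray of integration through $\pm\pi/2$. For $z>0$ this changes $|\rho+z|$ by a factor between $1/\sqrt2$ and~$1$. Choosing the sign to be that of $u_{j+3}$, we get $|W_j|\le\text{const}\cdot e^{-\pi|u_{j+3}|/2}$, locally uniformly in the parameters. Both state sums are thus holomorphic in this domain, and analytic continuation gives

\begin{theorem}
\label{th 33}
If $\re\alpha_j>0$ and $\re\beta_j>0$ for all $j$, then
\begin{equation}
\int_{\R^2}W_1W_3W_5\;du_2\,du_4=\int_{\R^2}W_2W_4W_6\;du_1\,du_3 ,
\label{33}
\end{equation}
and both integrands decay exponentially.
\end{theorem}

This is the four-dimensional analog of Barnes' lemma~(\ref{barnes}).

\subsection{The move $2\to4$}

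Take $P=\{1,4\}$ and $Q=\{2,3,5,6\}$. This move is not a flip of the cyclic polytope. However, any three elements of $Q$ include two separated by $P$, so by~(\ref{pl}) both domains are again~$D^+$. The side with two simplices has no inner hinge. The side $K'$ with four simplices has two marked hinges. It contains all twenty hinges, so Lemma~\ref{lem split} applies to the $S$ obtained from any $s^1$ and~$s^4$.

To make the exponents large, define neutral exponents $t^j$ by their values on the five channels, in the order used above:
$$
t^1,t^4:\ (2,3,3,2,2),\qquad t^2,t^5:\ (1,1,2,1,1),\qquad t^3,t^6:\ (1,2,1,1,1).
$$
If the vertices of a simplex are $a,b,c,d,e$ in cyclic order, its other exponents follow from $t_{ac}=t_{de}-t_{ab}-t_{bc}$. One finds $t^1+t^4=t^2+t^3+t^5+t^6$. Indeed, labelling hinges by the omitted triples, both sums equal $2$ on the six cyclically consecutive triples, $-4$ on $135$ and $246$, $-1$ on $125$, $136$, $245$ and $346$, and $0$ elsewhere. Adding a large multiple of $t^j$ to each $s^j$ makes all exponents large and keeps the two totals equal. Hence
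\begin{equation}
A(s^1)\,A(s^4)=Z_{K'}(s^2,s^3,s^5,s^6)
\label{24}
\end{equation}
for a nonempty open set of the ten parameters on the left. The right side is an absolutely convergent fourfold integral of four functions~$B_5$.

\subsection{Closed and $p$-adic strings}

The open string amplitude depends on an ordering of the vertices. We can dispense with it. Let $\F$ be any local field, with $|\cdot|$ its module. Take $v_a\in\F^3$, and replace positivity of the determinants by their nonvanishing. Replace $\theta_h$ by $r=(r_a)$ in the torus $T_h=(\F^\times)^h/\F^\times$, and $d\theta_h$ by the Haar measure~$dr$. The derivations of~(\ref{key}) and~(\ref{glue}) remain valid, with the arguments about signs omitted. The state variable is now a unitary character $\chi_h$ of $T_h$, integrated with the dual Haar measure. The weight is
$$
A_\F(s;\chi)=\int\omega(s)\prod_{h\subset\sigma}\chi_h(r^\sigma_h).
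$$
It needs only orientations, and no vertex ordering. For $\F=\mathbb C$ and $\F=\mathbb Q_p$ it is the five-point integral of the closed and the $p$-adic string. It converges absolutely if all $\re s_{ab}>-1$. Indeed, the ten boundary divisors $z_a=z_b$ of $\overline M_{0,5}$ cross normally, and $\omega(s)$ has exponents $s_{ab}$ along them.

Take the exponents~(\ref{table}). In each simplex $h\cup\{x,y\}$, with $h$ the inner hinge and $a,b\in h$, require
\begin{equation}
\re s_{ax},\ \re s_{ay}>-1,\qquad \re s_{ab}>-\tfrac23,\qquad \re s_{xy}>-\tfrac13 .
\label{ineq}
\end{equation}
These inequalities hold near $\alpha_j=\beta_j=1/3$, where the three kinds of exponents equal $-2/3$, $-1/3$ and~$0$.

Fix the boundary characters. The weight of simplex $j$ is the Fourier transform of an integrable function $f_j$ on $T_h$, with
$$
|f_j|=\prod_{a<b}|r_a-r_b|^{\re s_{ab}}\prod_a|r_a|^{\re s_{ax}+1}.
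$$
The measure $|f_j|^{3/2}dr$ is again of the form $\omega(s')$. Here $s'_{ab}$, $s'_{ax}+1$, $s'_{ay}+1$ and $s'_{xy}-1$ are $3/2$ times the real parts of the same expressions in~$s$. By~(\ref{ineq}) all $s'$ exceed $-1$, so $f_j\in L^{3/2}$.

By the Hausdorff--Young inequality each weight is in $L^3$, and the product of three weights is integrable. By Young's inequality the convolution of three functions $f_j$ converges everywhere and is continuous. The state sum is therefore its value at the identity. By~(\ref{glue}), this is the integral of $\omega(S)$ over all configurations of six points in the plane, multiplied by the boundary characters. For a boundary hinge, the product of the $r^\sigma_h$ telescopes to the same value on both sides of the move. We conclude:

\begin{theorem}
\label{th F}
Over every local field, the weights $A_\F(s^j;\chi)$ with exponents satisfying {\rm(\ref{table})} and {\rm(\ref{ineq})} obey the $3\to3$ relation
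$$
\int\prod_{j=1,3,5}A_\F(s^j;\chi)\;d\chi_{\{2,4,6\}}
=\int\prod_{j=2,4,6}A_\F(s^j;\chi)\;d\chi_{\{1,3,5\}}
$$
for all boundary characters. Both integrals converge absolutely.
\end{theorem}

\subsection{Return to two dimensions}

It remains to explain why our model generalizes the second model of~\cite{KS}. Take $\F=\R$ and a quadrangle $ABCD$ in the affine plane, cut by the diagonal~$BD$. Join both triangles with an edge $xy$, whose ends are the points at infinity of the vertical and horizontal axes. In a simplex $h\cup\{x,y\}$, the number $r_a$ is then, up to a common factor, the slope of the side of $h$ opposite to~$a$. Apart from powers of the slopes themselves, the density in~(\ref{key}) is a product of powers of the three differences of slopes.

Require that $S$ vanish on the four hinges containing~$BD$. For $ABD$ and $BCD$ this means $s_{xy}=0$, that is, the three exponents of the differences in each triangle sum to~$-1$. This is the triangle amplitude of~\cite{KS}. For $BDy$ it means that the slope $m$ of the diagonal comes with the measure~$dm$. For $BDx$ it means that the differences containing $m$ have total exponent~$-2$. Three free exponents remain, as in~\cite{KS}.

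By Lemma~\ref{lem split} the same $S$ can be decomposed for the diagonal~$AC$. Equating the two expressions~(\ref{glue}) for $\omega(S)$ and cancelling the powers of the slopes of the four sides, we recover the equality of integrands that underlies the duality in~\cite{KS}.

\section{Discussion}
\label{sec disc}

The first open question concerns the remaining moves. We have realized the alternating move in every dimension, and both types of vertex-preserving moves in dimension~4, for suitable vertex orderings. We have not treated the move $1\to n+1$, and we claim no invariants of closed manifolds. At an inner vertex the exponents $S_h$ must sum to $-k$, so they cannot all vanish. Some further gauge fixing seems necessary there.

The second question concerns the exponents. We removed the largeness assumption for the move $3\to3$, but we do not know the exact domain of convergence in general. For $n\ge5$ the integer shifts in~(\ref{total}) depend on the marked shelling. Can they be replaced by local weights on faces of higher codimension?

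The third question is whether there is a quantum deformation. Identity~(\ref{barnes}) is a limit of a pentagon relation for the hyperbolic gamma function~\cite{KLV}. One would like to have hyperbolic or basic analogs of~(\ref{33}) and~(\ref{24}).

The fourth question is which other geometries work. The gluing used only two facts: the vertices of a facet form a frame for the group, and the stabilizer of a hinge is abelian. The euclidean model of~\cite{K99} has the same two properties, with the rotations around a hinge in place of our torus. It would be interesting to classify the homogeneous spaces that have them.

\end{document}
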